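# Quantum Monte Carlo for weakly frustrated Heisenberg antiferromagnets: removing the minus sign to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the usual Monte Carlo representation of the $J_1-J_2$ Heisenberg model, the average sign decays exponentially in $\beta N$ at a rate of first order in $\alpha=J_2/J_1$. We construct an exact representation, with weights computable in polynomial time, in which this rate is at most $Ce^{-c/\alpha}$. The bound is uniform in the volume, holds down to zero temperature, and needs neither reflection symmetry nor the singlet sector. In a staggered field $h$ we remove the sign completely when $\alpha\le c'h^8$ (square lattice). We also show that the exponent $1/\alpha$ in our operator estimate is optimal up to a logarithm, and that any weak frustration destroys the strict Marshall sign rule on long chains.

## 1 Introduction

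We study $N$ spins one-half on a connected bipartite graph $\Lambda=A\cup B$, with degrees at most $\Delta$, where $\Delta\ge2$:

$$
H=\sum_{\text{bonds }ij}\mathbf s_i\cdot\mathbf s_j+\frac12\sum_{c=\{ij,jk\}}\alpha_c\,\mathbf s_i\cdot\mathbf s_k+2h\Big(\sum_{i\in A}s_i^x-\sum_{i\in B}s_i^x\Big). \tag{1}
$$

A *corner* $c$ is a pair of distinct bonds with a common site, and $0\le\alpha_c\le\alpha$. Taking $\alpha_c=\alpha$ on the right-angled corners of $\mathbb Z^d$, and zero on the others, gives the $J_1-J_2$ model with $J_1=1$. Keeping only some diagonals gives the checkerboard, Shastry–Sutherland and anisotropic triangular lattices.

A Monte Carlo scheme writes the partition function as $Z=\sum_\omega W(\omega)$ and samples $|W|$. The statistical cost grows as the inverse square of the *average sign* $Z/\sum_\omega|W(\omega)|$. In the usual scheme, at $h=0$, the denominator is the partition function with the transverse $J_2$ couplings reversed. Differentiating at $\alpha=0$ gives

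$$
-\partial_\alpha\log\langle\mathrm{sign}\rangle\big|_{\alpha=0}=\tfrac43\,\beta\sum_{\text{diagonals }ik}\langle\mathbf s_i\cdot\mathbf s_k\rangle_{\alpha=0}>0 .
$$

Thus the minus-sign problem appears at first order.

Wojtkiewicz [1] proposed to compensate the negative $J_2$ contributions by positive $J_1$ contributions. He proved that, for $\alpha\le1$, the exponential of one plaquette Hamiltonian has positive matrix elements between bipartite dimer states. Beach, Mambrini and Alet [2] showed that this does not give a positive path integral, because the resolution of the identity in these states has negative coefficients. They suggested that grouping terms, together with a fixed-node approximation, might still ease the problem.

Several other remedies are known:

- The sign can be removed for certain anisotropic couplings [3], for frustrated chains [4], and for fully frustrated ladders and bilayers [5].
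- It disappears at low temperature when the signed and unsigned models share a ground state that is a basis vector [6].
- It can be reduced numerically by nested estimators [7] or optimized local bases [8].
- Grouping of weights solves the problem for a triplet of spins [9].

To our knowledge, no earlier scheme with polynomial-time weights has a proven decay rate $o(\alpha)$ for the square-lattice $J_1-J_2$ model.

*We give a scheme whose rate vanishes faster than every power of $\alpha$ (Theorem 1), and a scheme with no minus sign at all in a staggered field (Theorem 2).* For the square lattice at $h=0$, the first result reads

$$
\langle\mathrm{sign}\rangle\ \ge\ \exp\!\big(-40\,\beta N\,2^{-1/(320\alpha)}\big),\qquad \alpha\le\tfrac1{320},\quad 40\beta\in\mathbb N .
$$

The average sign is therefore of order one up to $\beta N\sim e^{c/\alpha}$. Both theorems require weak frustration, and their constants are far from optimized.

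The idea is as follows. The negative part of a frustrating bond can be written as a product of two nearest-neighbour singlet projectors. The same product occurs with a positive coefficient at second order in $J_1$. We take a time slice of *fixed* width and add up all contributions to each connected product. The sum is bounded below by a Hermite polynomial, which stays positive until the product has of order $1/\alpha$ factors. Such long connected products are exponentially rare.

Section 2 defines the expansion. Section 3 treats zero field and Section 4 the staggered field. Section 5 contains conclusions. The Appendix proves a counting lemma and two obstructions to exact positivity at zero field.

## 2 Projectors, words and their weights

We use the *Marshall basis* [10], in which each Ising state is multiplied by $-1$ for every down spin on $A$. For a bond $b=ij$, the singlet projector $P_b=\frac14-\mathbf s_i\cdot\mathbf s_j$ then has entries $0$ and $\frac12$. The field term is $-h\sum_iX_i$, where $X_i$ flips spin $i$ and has entries $0$ and $1$.

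The Pauli relations give the standard identity $\{\mathbf s_i\cdot\mathbf s_j,\mathbf s_j\cdot\mathbf s_k\}=\frac12\mathbf s_i\cdot\mathbf s_k$. Equivalently,

$$
\mathbf s_i\cdot\mathbf s_k=\tfrac14-P_{ij}-P_{jk}+2(P_{ij}P_{jk}+P_{jk}P_{ij}).
$$

Up to a constant, which we drop, $-H$ therefore equals

$$
G=\sum_bJ_bP_b+h\sum_iX_i-\sum_{c=\{b,b'\}}\alpha_c\,(P_bP_{b'}+P_{b'}P_b), \tag{2}
$$

where $J_b=1+\frac12\sum_{c\ni b}\alpha_c\in[1,1+\alpha\Delta]$.

We need some vocabulary.

- A *letter* is a bond or, if $h>0$, a site. It stands for $P_b$ or $X_i$.
- A *word* $w$ is a nonempty sequence of letters. It has a length $|w|$, a set of sites $\operatorname{supp}w$, and an operator $O_w$, the ordered product. This operator has nonnegative entries and norm at most one.
- A word is *connected* if its bonds connect its support. Then $|\operatorname{supp}w|\le|w|+1$.
- A *block* is a word of length one or two occurring in (2). Thus $G=\sum_ua_uO_u$, summed over blocks $u$.
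- A *family* $F$ is a possibly empty set of connected words with disjoint supports.

The weight of a word is a sum over all ways of cutting it into blocks:

$$
c(w)=\sum_{w=u_1\cdots u_k}\frac{\tau^k}{k!}\,a_{u_1}\cdots a_{u_k}. \tag{3}
$$

A recursion over prefixes of $w$, keeping track of $k$, computes it in $O(|w|^2)$ arithmetic operations. Put $c(F)=\prod_{w\in F}c(w)$ and $O_F=\prod_{w\in F}O_w$.

For $V\subset\Lambda$, let $G_V$ be the sum of the terms $a_uO_u$ supported in $V$. Then

$$
T_V:=e^{\tau G_V}=\sum_{F\text{ in }V}c(F)\,O_F,\qquad T:=T_\Lambda . \tag{4}
$$

To see this, expand the exponential and split each sequence of $k$ blocks into connected components, with $k_1,k_2,\dots$ blocks. Different components commute and can be interleaved in $k!/\prod_j k_j!$ ways. All series converge absolutely.

Cluster decompositions of this kind are due to Hastings [11], and were developed in [12, 13]. The new point is the cancellation inside (3).

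**Lemma 1.** *If $|w|\le1+\tau/(8\alpha)$, then $c(w)>0$.*

**Proof.** Let $n=|w|$. Divide $c(w)$ by the product of the positive coefficients of its single letters. The result is

$$
f_n(\varepsilon)=\sum_{I}\frac{\tau^{n-|I|}}{(n-|I|)!}\prod_{j\in I}(-\varepsilon_j),
$$

where $I\subset\{1,\dots,n-1\}$ contains no two consecutive integers. Here $\varepsilon_j=\alpha_c/(J_bJ_{b'})$ if letters $j,j+1$ form a corner $c=\{b,b'\}$, and $\varepsilon_j=0$ otherwise.

We show by induction that $f_n>0$ on the whole cube $[0,\alpha]^{n-1}$. Clearly $f_1=\tau$. Next,

$$
\partial f_n/\partial\varepsilon_j=-f_{n-1}(\varepsilon'),
$$

where $\varepsilon'$ is obtained by deleting $\varepsilon_j$ and replacing its neighbours by zero. By the induction hypothesis, $f_n$ decreases in each variable. Its minimum is therefore $f_n(\alpha,\dots,\alpha)$, which is the coefficient of $x^n$ in $e^{\tau(x-\alpha x^2)}$.

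Write this coefficient as $\tau^ng_n/n!$. Differentiating the generating function gives the Hermite recursion

$$
g_0=g_1=1,\qquad g_{m+1}=g_m-\frac{2\alpha m}{\tau}\,g_{m-1}.
$$

For $m\le n-1$ we have $2\alpha m/\tau\le\frac14$. Hence $g_m\ge g_{m-1}/2>0$ implies $g_{m+1}\ge g_m/2$, and so $g_n>0$. ∎

Long words are controlled by the following estimate, proved in Section 6.1.

**Lemma 2.** *Suppose $x>0$ and*

$$
\tau\big[hx+\Delta(1+\alpha\Delta)\,ex+3\Delta^2\alpha\,e^2x^2\big]\le1. \tag{5}
$$

*Then, for each site $i$, the sum of $|c(w)|\,x^{|w|}$ over connected words with $i\in\operatorname{supp}w$ is at most $e-1$.*

## 3 Matrix elements of the exponential: zero field

Let $h=0$ and $\beta=M\tau$. The scheme is the identity

$$
Z=\operatorname{Tr}T^M=\sum_{F_1,\dots,F_M}c(F_1)\cdots c(F_M)\;\operatorname{Tr}\big(O_{F_1}\cdots O_{F_M}\big). \tag{6}
$$

It has no Trotter error, and no dimer states are inserted. The trace of a product of $n$ projectors $P_b$ is $2^{\mathcal L-n}$, where $\mathcal L$ is the number of loops in the usual loop picture [14]. Each weight is thus computable in time polynomial in $N$, $M$ and $n$.

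Sampling the absolute weights amounts to replacing $T$ by

$$
T_+=\sum_F|c(F)|\,O_F,\qquad Z_+=\operatorname{Tr}T_+^M .
$$

The matrix $T_+$ has nonnegative entries and commutes with spin rotations. It is symmetric, because reversing a word preserves its weight.

When $|A|=|B|$, a *dimer state* is a product of singlets $(|{\uparrow_i\downarrow_j}\rangle-|{\downarrow_i\uparrow_j}\rangle)/\sqrt2$, with $i\in A$ and $j\in B$, covering all sites.

**Theorem 1.** *Let $0<8\alpha\le\tau\le1/(10\Delta)$, and put*

$$
\delta=\tau^{-1}\,2^{-\tau/(8\alpha)} .
$$

*The following statements hold for every $N$ and $M$.*

**a)** $\|T^{-1}T_+-1\|\le e^{\tau\delta N}-1$.

**b)** *The average sign in (6) satisfies $Z/Z_+\ge e^{-\delta\beta N}$. In particular, the sign-free model $T_+$ gives the free energy per site with error at most $\delta$. The same holds in each sector of fixed magnetization.*

**c)** *For dimer states $\Psi_1,\Psi_2$, the corresponding expansion of $\langle\Psi_1|e^{-\beta H}|\Psi_2\rangle$ has average sign at least $1-\delta\beta N$. These matrix elements are therefore positive if $\beta N<1/\delta$.*

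**d)** *Each magnetization sector contains a state with positive Marshall amplitudes whose energy exceeds the minimum in that sector by at most $\delta N$. For $|A|=|B|$ and zero magnetization, this state is a nonnegative combination of dimer states.*

Every $\beta\ge1/(10\Delta)$ is a multiple of some $\tau\in[1/(20\Delta),1/(10\Delta)]$. So for $\alpha\le1/(160\Delta)$ we can take $\delta\le20\Delta\cdot2^{-1/(160\Delta\alpha)}$ at all these temperatures.

**Proof of a).** We have $\alpha\Delta\le1/80$. We first show that, for every $U\subset\Lambda$,

$$
\|T^{-1}T_{\Lambda\setminus U}\|\le1.2^{|U|}. \tag{7}
$$

In (1), the couplings at any site sum to at most $g=\Delta(1+\alpha\Delta/2)$. Also $\|[\mathbf s_i\cdot\mathbf s_j,O]\|\le\|O\|$, and a nonzero commutator adds at most one site to the support. If $O$ acts on at most three sites, its $n$-fold commutator with $G$ therefore has norm at most $g^n\cdot3\cdot4\cdots(n+2)\,\|O\|$. Summing the series gives, for $0\le s\le\tau$,

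$$
\|e^{-sG}Oe^{sG}\|\le(1-g\tau)^{-3}\|O\|\le1.38\,\|O\| .
$$

Let $W=G-G_{\Lambda\setminus U}$. A site belongs to at most $\Delta$ blocks of length one and $3\Delta^2$ blocks of length two. So the coefficients in $W$ have total modulus at most $\Delta(1+4\alpha\Delta)|U|\le1.05\Delta|U|$.

The operator $Y(s)=e^{-sG}e^{sG_{\Lambda\setminus U}}$ satisfies $Y'=-(e^{-sG}We^{sG})Y$. Grönwall's inequality gives $\|Y(\tau)\|\le e^{0.145|U|}$, which proves (7).

Now write $|c|=c+2c_-$, where $c_-=\max(-c,0)$, and expand the products in $T_+$. Fix the words that receive the factor $2c_-$, and sum over all the others using (4). This gives

$$
T_+=\sum_FT_{\Lambda\setminus\operatorname{supp}F}\prod_{w\in F}2c_-(w)\,O_w .
$$

The empty family contributes $T$. Applying (7) and then dropping the disjointness condition,

$$
\|T^{-1}T_+-1\|\le e^{Q}-1,\qquad Q=\sum_{w\text{ connected}}2c_-(w)\,1.2^{|w|+1}.
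$$

A word of negative weight contains a corner, so it occupies at least three sites. By Lemma 1 its length exceeds $1+\tau/(8\alpha)$. Condition (5) holds for $x=2.4$, since its left side is below $0.83$. Lemma 2 now gives

$$
Q\le2\cdot1.2\cdot2^{-1-\tau/(8\alpha)}\cdot\frac{(e-1)N}{3}\le\tau\delta N. \tag{8}
$$

**Proof of b).** As in [13], we pass to low temperature by Hölder's inequality for Schatten norms:

$$
Z_+\le\|T_+\|_M^M\le\|T\|_M^M\,\|T^{-1}T_+\|^M\le Z\,e^{\delta\beta N}.
$$

Clearly $Z\le Z_+$. Every $O_w$ conserves magnetization and has nonnegative entries, so the same argument applies within a sector.

**Proof of c).** We use two standard rules for dimer states [15]. First, $P_b$ maps a dimer state to a positive multiple of a dimer state. Second, overlaps of dimer states are positive, and

$$
\langle\Psi|P_b|\Psi'\rangle\big/\langle\Psi|\Psi'\rangle\in\{1,\tfrac14\}.
$$

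Hence $\langle\Psi_1|O_{F_1}\cdots O_{F_M}|\Psi_2\rangle$ is positive, and it does not decrease when letters are deleted.

Deleting a given word $w$ from a given slice is an injective map on configurations. So, under the absolute weights, that slice contains $w$ with probability at most $|c(w)|$. By (8), a negative word occurs somewhere with probability at most $M\sum_wc_-(w)\le\delta\beta N/2$. This proves c).

**Proof of d).** Within a sector, $T_+$ has positive diagonal entries and a positive entry for each nearest-neighbour exchange. It is therefore primitive. Let $\phi>0$ be its normalized Perron vector and $\lambda$ the corresponding eigenvalue. Let $E_0$ be the lowest energy in the sector.

Since $T_+\ge|T|$ entrywise, $\lambda\ge e^{-\tau E_0}$. Jensen's inequality and a) give

$$
e^{\tau\langle\phi|H|\phi\rangle}\le\langle\phi|T^{-1}|\phi\rangle=\lambda^{-1}\langle\phi|T^{-1}T_+|\phi\rangle\le e^{\tau(E_0+\delta N)} .
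$$

For the last assertion, $\phi$ is the limit of $T_+^m\Psi/\|T_+^m\Psi\|$ for any dimer state $\Psi$. These vectors lie in the closed cone generated by the dimer states. ∎

The sampled configurations are also short. Let $n$ be their total number of letters. Each word occupies at least two sites, so Lemma 2 gives $Z_+\langle2.4^n\rangle\le2^Ne^{MN}$. The empty configuration shows that $Z_+\ge2^N$. Hence $\langle n\rangle\le2MN$.

*At zero field, then, the minus-sign problem is absent to every order in the frustration, uniformly in the volume and down to zero temperature.*

## 4 Matrix elements of the exponential: staggered field

A field allows the remaining long words to be absorbed into short ones.

**Theorem 2.** *Let $0<h\le\frac12$ and $\tau_h=h^{2\Delta}(80\Delta)^{-2\Delta-1}$. Suppose $32\Delta^2\alpha\le\tau\le\tau_h$. Then, for every $N$, all entries of $e^{-\tau H}$ in the Marshall basis are strictly positive. Each entry is an explicit sum of nonnegative weights. For fixed $\Delta$, each weight can be evaluated to relative error $\epsilon$ with a number of arithmetic operations polynomial in $N/\epsilon$.*

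If $\alpha\le\tau_h/(64\Delta^2)$, every $\beta\ge32\Delta^2\alpha$ is a multiple of an admissible $\tau$. Inserting the orthonormal Marshall basis between the slices then represents $Z$ with nonnegative weights only. On the square lattice the condition is $\alpha\le c'h^8$.

Fix two basis states $\sigma,\sigma'\in\{\pm1\}^\Lambda$. Call a connected word *short* if $|w|\le4\Delta^2$, and *long* otherwise. Short words have positive weight by Lemma 1. Put

$$
S(V)=\sum_{F\text{ in }V,\ \text{all words short}}c(F)\,\langle\sigma_V|O_F|\sigma'_V\rangle .
$$

This is strictly positive, because each spin can be flipped by a one-letter word.

The next lemma says that the effect of a long word can be reproduced with fewer letters.

**Lemma 3.** *Let $\theta=2\Delta/(2\Delta+1)$. If $w$ is long, has support $C$, and $\langle\sigma_C|O_w|\sigma'_C\rangle\ne0$, then $S(C)\ge(\tau h)^{\theta|w|}$.*

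**Proof.** Set $q_i=(\sigma_i-\sigma'_i)/2$. Let $f$ be the number of sites of $C$ with $q_i\ne0$, and let $z=|C|-f$.

Select $|C|-1$ letters of $w$ that form a spanning tree of $C$. Suppose $w$ has $k$ further bond letters and $m$ site letters. The tree bonds with $q_iq_j=-1$ form a forest, so they can be divided into $\Delta$ matchings. Let $p$ be the size of the largest one.

There is a sequence of basis states from $\sigma'_C$ to $\sigma_C$ in which each site letter flips a spin and each bond letter either exchanges two spins or does nothing. Along this sequence, $\frac12\sum_{i\in C}q_i\sigma_i$ increases by $f$. A site letter contributes at most $1$, and a bond letter $ij$ at most $|q_i-q_j|$. At most $\Delta z$ tree bonds touch a site with $q_i=0$. Therefore

$$
f\le m+2k+\Delta z+2\Delta p .
$$

Put $d=f-p$. Since $|w|=f+z-1+k+m$, we obtain

$$
d\le(2\Delta-1)(m+k+z+p)=(2\Delta-1)(|w|-d+1).
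$$

So $d\le\frac{2\Delta-1}{2\Delta}(|w|+1)$, which is at most $\theta|w|$ for $|w|\ge4\Delta^2-1$.

Now exchange the spins on the $p$ bonds of the matching, and flip the other $f-2p$ spins singly. This is a family of $d$ one-letter words. Each contributes $\tau h$ or $\tau J_b/2\ge\tau h$. Hence $S(C)\ge(\tau h)^d\ge(\tau h)^{\theta|w|}$. ∎

**Proof of Theorem 2.** For a long word $w$ with support $C$, define

$$
\zeta(w)=c(w)\,\langle\sigma_C|O_w|\sigma'_C\rangle\big/S(C).
$$

Take $x=8(\tau h)^{-\theta}$. The condition $\tau\le\tau_h$ says exactly that $\tau x\le1/(10\Delta)$. Together with $\alpha\le\tau/(32\Delta^2)$, this implies (5). By Lemma 3,

$$
|\zeta(w)|\,4^{|C|}\le4\cdot2^{-|w|}\,|c(w)|\,x^{|w|}.
$$

Long words have more than 16 letters, so Lemma 2 gives, for every site $i$,

$$
\sum_{w\text{ long},\ i\in\operatorname{supp}w}|\zeta(w)|\,4^{|\operatorname{supp}w|}\le4(e-1)\,2^{-16}<1. \tag{9}
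$$

*Rearrangement.* In (4), fix the long words $w_1,\dots,w_r$, with supports $C_1,\dots,C_r$. Their contribution to $\langle\sigma|T|\sigma'\rangle$ is

$$
\prod_j\zeta(w_j)\cdot\Big[S\big(\Lambda\setminus\textstyle\bigcup_jC_j\big)\prod_jS(C_j)\Big].
$$

Say that a family *respects* a set $C$ if each of its words lies entirely inside or entirely outside $C$. The bracket is the total weight of the short families that respect every $C_j$. Exchanging the sums, we get

$$
\langle\sigma|T|\sigma'\rangle=\sum_{F\text{ short}}c(F)\,\langle\sigma|O_F|\sigma'\rangle\;\Xi^F_\Lambda(1). \tag{10}
$$

Here $\Xi_V^F(t)$ is the sum of $\prod_j\zeta(w_j)\,t^{|C_j|}$ over families of long words in $V$ whose supports are respected by $F$.

*Positivity.* We fix $F$, omit it from the notation, and use the familiar induction for polymer gases [16]. We claim that, for complex $|t|\le2$ and $i\in V$,

$$
|\Xi_V(t)-\Xi_{V\setminus i}(t)|\le\tfrac12\,|\Xi_{V\setminus i}(t)| . \tag{11}
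$$

The difference equals $\sum\zeta(w)\,t^{|C|}\,\Xi_{V\setminus C}$, summed over the allowed words with $i\in C\subset V$. Applying (11) to smaller sets gives $|\Xi_{V\setminus C}|\le2^{|C|-1}|\Xi_{V\setminus i}|$. Then (9) completes the induction.

Thus $\Xi_\Lambda$ has no zeros in $|t|\le2$. It is real on $[0,1]$ and equals one at $t=0$, so $\Xi_\Lambda(1)>0$. All terms of (10) are nonnegative, and at least one is positive.

*Evaluation.* We use the Taylor truncation method of [17]. The polynomial $\Xi_\Lambda$ has degree at most $N$. By the absence of zeros, the $k$-th Taylor coefficient of $\log\Xi_\Lambda$ has modulus at most $N2^{-k}$. So it suffices to expand to order $k=O(\log(N/\epsilon))$.

By inclusion–exclusion,

$$
\log\Xi_\Lambda=\sum_{V\subset\Lambda}\ \sum_{V'\subset V}(-1)^{|V\setminus V'|}\log\Xi_{V'} .
$$

The inner sum is $O(t^{|V|})$ and vanishes unless $V$ is connected. Only $Ne^{O(k)}$ sets contribute.

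It remains to compute the total activity of the long words with a given support $C$. By (4), the operators $\rho_C=\sum_{\operatorname{supp}w=C}c(w)O_w$, summed over connected words, obey

$$
T_V=T_{V\setminus i}+\sum_{i\in C\subset V}\rho_C\,T_{V\setminus C}.
$$

This determines $\rho_C$ from exponentials of matrices of size at most $2^{|C|}$. Subtracting the short words and dividing by $S(C)$ gives the activity. The cost is $e^{O(|C|)}$ times a polynomial in the number of digits required. The total cost is polynomial in $N/\epsilon$. ∎

*In a staggered field, sufficiently weak frustration thus causes no minus sign, however large the system and however low the temperature.*

## 5 Summary and conclusions

The compensation of $J_2$ terms by $J_1$ terms proposed in [1] can be carried out for the full Hamiltonian, if one groups connected words over a finite time interval. At zero field the decay rate of the sign falls from first order in $\alpha$ to $e^{-c/\alpha}$. In a staggered field it becomes zero for small enough $\alpha$.

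Marshall signs are known numerically to be very accurate under moderate frustration [18]. Theorem 1d) is a rigorous counterpart at weak frustration: imposing them costs at most $Ce^{-c/\alpha}$ in energy per site, in any volume.

The results have clear limits. With our constants, the square-lattice bound $\delta$ drops below $\alpha$ only for $\alpha$ of order $10^{-4}$, and the constant in Theorem 2 is far smaller. Nothing is claimed about the strongly frustrated region. We bound the sign and the cost of a weight, but not the mixing time of a Markov chain, and we report no simulations.

At $h=0$ a small residual sign remains. Section 6.2 shows that this is unavoidable for slices of fixed width in the Marshall basis. Whether some other representation removes it is open.

## 6 Appendix: counting of words and limits of positivity

### 6.1 Proof of Lemma 2

Put $t_u=\tau|a_u|x^{|u|}$. A site belongs to at most one site block, $\Delta$ bond blocks and $3\Delta^2$ ordered corners. So (5) implies

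$$
\sum_{u:\ i\in\operatorname{supp}u}t_u\,e^{|\operatorname{supp}u|-1}\le1 .
$$

Give a multiset of blocks with multiplicities $m_u$ the weight $\prod_ut_u^{m_u}/m_u!$. Let $R_i(V)$ be one plus the total weight of the connected multisets in $V$ whose support contains $i$. By (3), it suffices to prove $R_i(V)\le e$. We use induction on $|V|$.

Remove the blocks containing $i$. The rest splits into connected components in $V\setminus i$. Each component contains a site of a removed block, and distinct components contain distinct sites. By the induction hypothesis, each such site contributes a factor at most $e$. Summing over the removed blocks,

$$
R_i(V)\le\exp\Big(\sum_{u:\ i\in\operatorname{supp}u}t_u\,e^{|\operatorname{supp}u|-1}\Big)\le e. \qquad ∎
$$

### 6.2 The exponent $1/\alpha$ is nearly optimal

**Proposition 1.** *Consider the square-lattice $J_1-J_2$ model with $h=0$ and $0<\alpha<1$.*

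**a)** *For every $\tau>0$, the matrix $T$ has a negative entry on all sufficiently large even tori.*

**b)** *If $8\alpha\le\tau\le1$, there is a torus of side $O(\tau/\alpha)$ on which every matrix $T'$ with nonnegative entries satisfies*

$$
\|T^{-1}T'-1\|\ge\exp\big(-C(\tau/\alpha)\log(1/\alpha)\big),
$$

*with an absolute constant $C$.*

So the field cannot be dropped from Theorem 2, and the exponent in Theorem 1a) is optimal up to the logarithm.

**Proof.** In the sector with one down spin, $G$ is a constant plus a hopping operator $K$. Its amplitudes are $\frac12$ along bonds and $-\frac\alpha2$ along diagonals. Let $k(x)$ be the kernel of $e^{\tau K}$ on $\mathbb Z^2$. Then

$$
\sum_xk(x)\,z^{x_1+x_2}=e^{\tau(u-\alpha u^2/2)},\qquad u=z+z^{-1}.
$$

Choose $r>1$ with $r+r^{-1}=2/\alpha$. The right side equals $1$ at $z=r$ and has modulus $e^{2\tau(1/\alpha-\alpha)}$ at $z=ir$. Hence

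$$
2\sum_xk_-(x)\,r^{x_1+x_2}\ge e^{2\tau(1/\alpha-\alpha)}-1>0. \tag{12}
$$

The kernel on a torus is the periodization of the summable function $k$. This proves a).

For b), write $|x|=|x_1|+|x_2|$ and $n=\lceil60\tau/\alpha\rceil$. Since $2r\le4/\alpha$, expanding the exponential gives

$$
\sum_x|k(x)|\,(2r)^{|x|}\le e^{40\tau/\alpha}\le2^n .
$$

So the terms with $|x|>n$ contribute at most $1$ to the sum in (12), while the whole sum exceeds $2$. Thus some $x$ with $|x|\le n$ has $k(x)\le-m$, where $m=(2n+1)^{-2}r^{-n}$.

On the torus of side $6n$, periodization changes this entry by at most $2^n(2r)^{-5n}\le m/2$. Finally, $T'-T=T(T^{-1}T'-1)$ and $\|e^{\tau K}\|\le e^3$. Taking the $(x,0)$ entry gives $\|T^{-1}T'-1\|\ge m/(2e^3)$. ∎

### 6.3 The Marshall rule on a chain

Finite-size extrapolations [19] suggested that the ground state of the $J_1-J_2$ chain keeps strictly positive Marshall amplitudes up to $J_2/J_1\approx0.03$ in the limit of infinite length. In fact the threshold tends to zero.

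**Proposition 2.** *Take a ring of even length $L\ge12$, with $\gamma=J_2/J_1\in(0,1]$. If $L>8+8/(5\gamma)$, no ground state of zero magnetization has all its Marshall amplitudes strictly positive.*

**Proof.** A ground state is a top eigenvector of $D=2\sum_iP_{i,i+1}+2\gamma\sum_iP_{i,i+2}$. Using a nearest-neighbour dimer state as a trial vector shows that its eigenvalue satisfies $\lambda\ge5L/4$.

On six sites around a domain wall, define

$$
\begin{aligned}
v_0&=|{\uparrow\uparrow\uparrow\downarrow\downarrow\downarrow}\rangle, &
v_2&=|{\uparrow\downarrow\uparrow\uparrow\downarrow\downarrow}\rangle+|{\uparrow\uparrow\downarrow\downarrow\uparrow\downarrow}\rangle,\\
v_1&=|{\uparrow\uparrow\downarrow\uparrow\downarrow\downarrow}\rangle, &
v_3&=|{\downarrow\uparrow\uparrow\uparrow\downarrow\downarrow}\rangle+|{\uparrow\uparrow\downarrow\downarrow\downarrow\uparrow}\rangle .
\end{aligned}
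$$

The terms of $D$ inside this window act as

$$
Dv_0=(1+2\gamma)v_0+v_1-\gamma v_2,\qquad Dv_1=(3+2\gamma)v_1+v_0+v_2-\gamma v_3 .
$$

For $v=v_0+\gamma v_1$ the $v_2$ terms cancel, and $Dv\le(\gamma^{-1}+5)\,v$ entrywise.

Start from the configuration with $L/2$ consecutive up spins. Insert $v$ at one wall and its spin reversal at the other, and call the resulting vector $\chi\ge0$. Terms of $D$ not contained in a window act on parallel spins and give zero. Hence $D\chi\le2(\gamma^{-1}+5)\chi$.

Pairing this inequality with a strictly positive ground state would give $5L/4\le\lambda\le2\gamma^{-1}+10$, contrary to the assumption on $L$. ∎
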